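\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\U}{\mathrm U}
\newcommand{\Orth}{\mathrm O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\latt}[1]{\langle #1\rangle}
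\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{A numerical criterion for free algebras of modular forms on ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the algebra of modular forms for a unitary group of signature $(n,1)$ is free, in terms of the group alone. The normalized degree of the divisor of mirrors is at most $n+1$ plus a sum of dimensions of eigenspaces of group elements, and the algebra is free exactly when equality holds. This removes the generators from the Jacobian criterion of Wang and Williams. The proof rests on a Kobayashi--Ochiai theorem for arbitrary normal graded rings. We also remove the vanishing hypothesis from their theorem relating orthogonal and unitary free algebras. As an application of the criterion we find three free algebras over $\QQ(\sqrt{-7})$, where it had been conjectured that there are none.
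\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\begin{small}
\tableofcontents
\end{small}

\section{Introduction}

In this paper we characterize the ball quotients with a free algebra of modular forms by a single numerical equality. A finite linear group has a free algebra of invariants exactly when it is generated by reflections. For an arithmetic group this condition is necessary but not sufficient. Following an idea of Vinberg \cite{Vin13}, Wang \cite{Wan21} found a necessary and sufficient condition for orthogonal groups, and Wang and Williams \cite[Theorem 1.1]{WW21} proved its counterpart for unitary groups. Let $L$ be an even Hermitian lattice of signature $(n,1)$, $n\geq 2$, over $\F=\QQ(\sqrt d)$, and let $\Gamma\leq\U(L)$ have finite index. Define the \emph{mirror divisor}
$$
R_\Gamma=\sum_H (m_H-1)H,
$$
where $H$ runs through the mirrors of $\Gamma$ and $m_H$ is the largest order of a reflection in $\Gamma$ with mirror $H$. Their theorem says that $M_*(\Gamma)$ is free if and only if $R_\Gamma$ is the divisor of the Jacobian of $n+1$ modular forms for $\Gamma$, which are then the generators.

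To prove freeness in this way one must first find the generators. Later work has drawn finiteness results from the necessity of the condition. Maeda and Ohara \cite{MO25} estimated the volume of the mirror divisor and proved, for fields of odd discriminant, that $M_*(\Gamma)$ is not free when $n>99$ (when $n>154$ for $d=-3$). Li and Wang \cite{LW26} proved that only finitely many conjugacy classes of rational arithmetic subgroups of $\Orth^+(n,2)$, $n\geq3$, have free algebras. We know of no earlier criterion that decides freeness without reference to generators.

Our main result is such a criterion. It involves two invariants. The first is the normalized degree $\kappa(\Gamma)$ of $R_\Gamma$. This is a ratio of volumes, and it is the weight that a modular form with divisor $R_\Gamma$ would have. For the second, let $\zeta$ be a root of unity. Let $a(\zeta)$ be the largest dimension of a subspace of $\CC^{n,1}$ on which some element of $\Gamma$ acts as $\zeta$, and which either contains a vector of negative norm or is a rational isotropic line. We put $a(\zeta)=0$ if there is no such subspace.

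\begin{theorem}[see Theorem \ref{th:criterion}]\label{mth1}
Every finite-index subgroup $\Gamma$ of $\U(L)$ satisfies
$$
\kappa(\Gamma)\leq n+1+\sum_\zeta a(\zeta),
$$
and $M_*(\Gamma)$ is free if and only if equality holds. In that case the weights $k_0,\dots,k_n$ of the generators are determined by
$$
\prod_{i=0}^n(1-t^{k_i})=\prod_\zeta(1-\zeta t)^{a(\zeta)}.
$$
\end{theorem}

In particular, $M_*(\Gamma)$ is free as soon as there is one modular form of weight at least $n+1+\sum a(\zeta)$ whose divisor is bounded by $R_\Gamma$. One need not know that this form is a Jacobian, or that $\Gamma$ is generated by reflections. For the even unimodular Eisenstein lattice of signature $(5,1)$, a Borcherds product gives $\kappa\geq168$ and the degrees of cyclotomic fields give $\sum a(\zeta)\leq162$. These two numbers suffice to recover the free algebra with weights $12,18,24,30,36,42$ found in \cite{WW21}.

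The model for the numbers $a(\zeta)$ is Springer's theorem \cite{Spr74}: for a finite reflection group, the largest dimension of a $\zeta$-eigenspace is the number of degrees $k_i$ with $\zeta^{k_i}=1$. The substance of Theorem \ref{mth1} lies in the inequality and in the sufficiency of equality. We deduce both from a statement about graded rings (Theorem \ref{th:cone}), which contains the following. \emph{Let $Y=\Spec S$ be a normal complex variety with a positive grading, whose canonical module is generated by one element of degree $\alpha$. Then $\alpha\leq\sum_\zeta\dim Y^\zeta$, with equality only for polynomial rings.} No assumption is made on the singularities. For the section ring of an ample line bundle on a manifold this is the theorem of Kobayashi and Ochiai \cite{KO73}.

The proof uses Mori's Frobenius argument \cite{Mor79} and the method of Miyaoka \cite{Miy87} and Bogomolov--McQuillan \cite{BM16} for positive foliations. Derivations of negative degree were used by Wahl \cite{Wah83} to characterize projective space. A conjectural characterization of weighted projective spaces by orbifold rational curves was proposed by Li and Zhou \cite{LZ25}.

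The second main theorem of Wang and Williams \cite[Theorem 1.2]{WW21} passes from a free algebra for the orthogonal group of the trace form $L_\ZZ$ to a free algebra for the unitary group. It assumes that $d=-1$ or $-3$, that the group is the full orthogonal group or the discriminant kernel, and that $n$ of the generators vanish on the ball. They ask whether the last assumption is needed \cite[\S 8, (3)]{WW21}. Eigenspaces settle this as well.

\begin{theorem}[see Theorem \ref{th:twins}]\label{mth2}
Let $d$ be arbitrary, and let $\Gamma\leq\Orth^+(L_\ZZ)$ be a finite-index subgroup which is normalized by some element of $\F\setminus\QQ$. If $M_*(\Gamma)$ is free, then so is $M_*(\Gamma\cap\U(L))$. In particular, the vanishing hypothesis of \cite[Theorem 1.2]{WW21} can be dropped.
\end{theorem}

This also explains the free algebra over $\QQ(\sqrt{-2})$ that was found by computation in \cite[\S 6]{WW21}. We show by examples that the theorem fails without the normalization hypothesis.

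Wang and Williams conjectured that no free algebras exist when $|d|>3$ \cite[Conjecture 8.1 (ii)]{WW21}. Theorem \ref{mth1} yields counterexamples without constructing any generators.

\begin{theorem}[see Theorem \ref{th:seven}]\label{mth3}
Let $L$ be the lattice over $\QQ(\sqrt{-7})$ with Gram matrix $\mathrm{diag}(1,\dots,1,-1)$ of size $n+1$. For $n=2,3,4$ the reflections of $\U(L)$ generate a subgroup of index two, whose algebra of modular forms is freely generated in weights
$$
(1,3,7),\qquad (1,3,5,7),\qquad (1,3,3,5,7)
$$
respectively.
\end{theorem}

The sections are arranged as follows. The invariants $\kappa(\Gamma)$ and $a(\zeta)$ are discussed in \S\ref{sec:prelim}. In \S\ref{sec:cones} we prove the theorem on graded rings, and in \S\ref{sec:criterion} we deduce Theorem \ref{mth1}. Theorems \ref{mth2} and \ref{mth3} are proved in \S\ref{sec:twins} and \S\ref{sec:seven}. We end with two questions.

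\section{Modular forms, mirrors and eigenspaces}\label{sec:prelim}

We follow the conventions of \cite[\S 2]{WW21}, and assume throughout that $n\geq2$.

\subsection{Modular forms on the ball}\label{sec:BB}
Let $V=L\otimes_{\cO_\F}\CC$ and $\cA_\U=\{z\in V:\latt{z,z}<0\}$, and let $\cD_\U=\cA_\U/\CC^*$ be the ball. The space $M_k(\Gamma)$ consists of the $\Gamma$-invariant holomorphic functions on $\cA_\U$ with $F(tz)=t^{-k}F(z)$. We write $Y_\Gamma=\Spec M_*(\Gamma)$.

Let $\Gamma_0$ be a neat normal subgroup of finite index in $\Gamma$. By \cite{BB66}, $\cD_\U/\Gamma_0$ becomes a normal projective variety $X_0$ after adding one point for each of the finitely many $\Gamma_0$-orbits of rational isotropic lines. The tautological line bundle extends to an ample line bundle $\lambda$ on $X_0$, generated near the cusp $\CC\ell$ by $\latt{z,\ell}^{-1}$, and $M_k(\Gamma_0)=H^0(X_0,\lambda^k)$. Thus $Y_{\Gamma_0}\setminus\{0\}$ is a $\CC^*$-bundle over $X_0$, and $Y_\Gamma$ is the quotient of $Y_{\Gamma_0}$ by $\Gamma/\Gamma_0$. It is a normal variety of dimension $n+1$. The natural map $\pi:\cA_\U\to Y_\Gamma$ identifies $\cA_\U/\Gamma$ with a Zariski open subset, whose complement consists of the origin and one line for each cusp.

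\subsection{The degree of the mirror divisor}
Let $E$ be a divisor on $\cD_\U$ which is the pullback of a Weil divisor $E_0$ on $X_0$. Its \emph{normalized degree} is
$$
\wt(E)=\frac{E_0\cdot\lambda^{n-1}}{\lambda^n}.
$$
This does not depend on $\Gamma_0$, by the projection formula. It is nonnegative if $E$ is effective, and it equals $k$ if $E$ is the divisor of a modular form of weight $k$. The mirror divisor is such a pullback, since it comes from the divisors fixed by elements of $\Gamma/\Gamma_0$. We define
$$
\kappa(\Gamma)=\wt(R_\Gamma).
$$
For the expression of normalized degrees by volumes, which we will not need, see \cite{Bru04, MO25}.

\subsection{Eigenspaces}
The grading defines an action of $\CC^*$ on $Y_\Gamma$. The fixed locus $Y_\Gamma^\zeta$ of a root of unity $\zeta$ depends only on the order of $\zeta$.

\begin{lemma}\label{lem:eigen}
For every root of unity $\zeta$,
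$$
\dim Y_\Gamma^\zeta=a(\zeta)\leq\frac{n+1}{[\F(\zeta):\F]}.
$$
\end{lemma}

\begin{proof}
The point $\pi(z)$ is fixed by $\zeta$ if and only if $\gamma z=\zeta z$ for some $\gamma\in\Gamma$. Since $\Gamma$ is countable and $\pi$ is locally a quotient by a finite group, the dimension of $Y_\Gamma^\zeta\cap\pi(\cA_\U)$ is the largest dimension of an eigenspace $\ker(\gamma-\zeta)$ which meets $\cA_\U$.

Let $\ell\in L$ be isotropic and $\gamma\ell=\varepsilon\ell$. Then $\varepsilon\in\cO_\F^\times$ and $\latt{\gamma z,\ell}=\latt{\varepsilon z,\ell}$. So $\gamma$ acts on the line of $Y_{\Gamma_0}$ over this cusp in the same way as the scalar $\varepsilon$. The image of that line in $Y_\Gamma$ is therefore fixed by $\zeta$ if and only if $\gamma\ell=\zeta\ell$ for some $\gamma\in\Gamma$. This proves the equality. The inequality holds because characteristic polynomials of elements of $\Gamma$ have coefficients in $\F$.
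\end{proof}

\section{Free graded algebras and curves on cones}\label{sec:cones}

This section does not involve modular forms.

\subsection{Cones}
Let $K$ be an algebraically closed field. A \emph{cone} is a scheme $Y=\Spec S$, where $S=\bigoplus_{k\geq0}S_k$ is a finitely generated graded $K$-algebra with $S_0=K$. We fix homogeneous generators $s_i$ of degrees $k_i>0$ and write $0$ for the vertex. We use three standard facts.
\begin{itemize}
\item[(C1)] The dimension of a cone equals its dimension at the vertex.
\item[(C2)] An equivariant morphism of cones is finite if the preimage of $0$ is $\{0\}$.
\item[(C3)] There are $\dim Y$ homogeneous elements of positive degree whose only common zero is $0$.
\end{itemize}
Let $Y^{(m)}$ be the common zero set of the $S_k$ with $m\nmid k$. For $u\in\QQ$ with denominator $m$ put $r(u)=\dim Y^{(m)}$. This is zero unless $m$ divides some $k_i$. Define
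$$
\nu(Y)=\sum_{u\in\QQ\cap[0,1)}r(u).
$$
Over $\CC$ we have $\nu(Y)=\sum_\zeta\dim Y^\zeta$.

Let $C$ be a smooth connected projective curve and $\cL$ a line bundle of positive degree on $C$. The equations of $Y$ define a closed subscheme $Y_\cL$ of the vector bundle $\bigoplus_i\cL^{k_i}$, which is a locally trivial bundle over $C$ with fibre $Y$. Its sections are the graded homomorphisms
$$
S\longrightarrow A(C,\cL):=\bigoplus_{k\geq0}H^0(C,\cL^k).
$$

\begin{definition}
A \emph{test curve} on $Y$ is a section $\phi$ of some $Y_\cL\to C$ whose values lie in the smooth loci of the fibres. We write $\cT_\phi=\phi^*T_{Y_\cL/C}$ for its normal bundle and put
$$
\mu(\phi)=\frac{\deg\cT_\phi}{\deg\cL}.
$$
\end{definition}

If $S$ is freely generated by the $s_i$, then $\cT_\phi=\bigoplus\cL^{k_i}$ and $\mu(\phi)=\sum k_i=\nu(Y)$. In general, a homogeneous differential form of top degree and of weight $\alpha$, with no zeros or poles along $\phi$, gives $\det\cT_\phi\cong\cL^\alpha$ and so $\mu(\phi)=\alpha$.

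\begin{theorem}\label{th:cone}
Let $Y=\Spec S$ be a normal cone of positive dimension over $\CC$, and let $\phi$ be a test curve on $Y$. Then $\mu(\phi)\leq\nu(Y)$, with equality if and only if $S$ is freely generated by homogeneous elements.
\end{theorem}

We will bound the dimension of a space of polynomial maps $\mathbb A^1\to Y$ from below by $2\mu(\phi)$ and from above by $2\nu(Y)$. When the bounds agree, the maps of least degree split off an affine line from a finite cover of $Y$. The remaining point is that this cover is unramified in codimension one.

\subsection{Spaces of Laurent polynomials}
In this subsection $K$ has any characteristic and $Y$ is any cone. For a graded algebra $A$ with $A_0=K$ and finite-dimensional pieces, let $Y(A)\subseteq\prod_iA_{k_i}$ be the set of graded homomorphisms $S\to A$. It is again a cone. For a bounded interval $I\subset\RR$, possibly a single point, let $A_I$ be the graded algebra whose piece of degree $k\geq1$ is spanned by the monomials $t^j$ with $j\in\ZZ$ and $j/k\in I$. We put
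$$
P_I=Y(A_I).
$$
Multiplication by $t^k$ in degree $k$ gives $P_I\cong P_{I+1}$. If $u$ has denominator $m$, then $P_{\{u\}}\cong Y^{(m)}$.

\begin{lemma}\label{lem:subadditive}
If $I$ is the disjoint union of two intervals $I'$ and $I''$, then
$$
\dim P_I\leq\dim P_{I'}+\dim P_{I''}.
$$
Consequently $\dim P_I\leq\sum_{u\in\QQ\cap I}r(u)$.
\end{lemma}

\begin{proof}
Say $I'$ lies to the left of $I''$. The coordinates on $P_I$ are the coefficients $c_{ij}$ of $t^j$ in the image of $s_i$. Write the ambient space as $W'\oplus W''$, according to whether $j/k_i$ lies in $I'$ or $I''$. Then $P_I\cap W'=P_{I'}$ and $P_I\cap W''=P_{I''}$. The torus $(K^*)^2$ preserves $P_I$, acting by $c_{ij}\mapsto x^{k_i}y^jc_{ij}$. Only finitely many ratios $j/k_i$ occur, so there is a one-parameter subgroup $T$ with negative weights on $W'$ and positive weights on $W''$.

By (C3), applied to the gradings given by $T$, there are $\dim P_{I'}$ nonconstant $T$-homogeneous polynomials on $W'$ whose only common zero on $P_{I'}$ is $0$. Choose $\dim P_{I''}$ polynomials on $W''$ in the same way. Let $X\subseteq P_I$ be the common zero set of all these polynomials. It is $T$-stable and meets $W'\cup W''$ only in $0$.

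Now $W'\cup W''$ is the fibre through $0$ of the affine quotient map of $W'\oplus W''$ by $T$. The restriction of this map to $X$ is therefore quasi-finite at $0$, and hence near $0$. But every nonzero point of $X$ has a one-dimensional orbit, which lies in a fibre. So $0$ is an isolated point of $X$, and the first claim follows from (C1).

For the second claim, cut $I$ into intervals containing exactly one of the ratios $u=j/k_i$ each. Each of them contributes $\dim P_{\{u\}}=r(u)$. If $I$ contains no such ratio, then $P_I=\{0\}$.
\end{proof}

\begin{lemma}\label{lem:degenerate}
If $\deg\cL=e$, then $\dim Y(A(C,\cL))\leq(e/2+1)\dim P_{[0,2)}$.
\end{lemma}

\begin{proof}
Filter $A=A(C,\cL)$ by the order of vanishing at a point of $C$. A nonzero element of $A_k$ vanishes to order at most $ke$. Taking leading terms in a local parameter $t$ therefore embeds $\gr A$ in $A_{[0,e]}$.

The Rees algebra of the filtration is a graded $K[\epsilon]$-algebra whose pieces are free of finite rank. Its fibre is $\gr A$ at $\epsilon=0$ and $A$ elsewhere. Thus there is a scheme of finite type over $\mathbb A^1$ with special fibre $Y(\gr A)$ and all other fibres $Y(A)$. Semicontinuity of fibre dimension along the zero section, together with (C1), gives
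$$
\dim Y(A)\leq\dim Y(\gr A)\leq\dim P_{[0,e]}.
$$
Finally, $[0,e]$ is covered by $\lfloor e/2\rfloor+1$ consecutive translates of $[0,2)$, and Lemma \ref{lem:subadditive} applies.
\end{proof}

\subsection{The inequality}\label{sec:Mori}
We recall Mori's method \cite{Mor79}. Suppose $K$ has characteristic $p>0$, and let $C$ have genus $g$. Let $\cZ\to C$ be quasi-projective, and smooth of relative dimension $\rho$ along a section $\psi$ with normal bundle $\cN$. For a power $q$ of $p$, let $C_q\to C$ be the $K$-linear Frobenius morphism of degree $q$. The curve $C_q$ also has genus $g$. The sections of $\cZ\times_CC_q\to C_q$ which agree with the pullback of $\psi$ at $l$ given points form a scheme of dimension at least
\begin{equation}\label{eq:Mori}
q\deg\cN+\rho(1-g-l).
\end{equation}
Indeed, the Hilbert scheme has dimension at least $h^0-h^1$ of the normal bundle \cite[\S I.2]{Kol96}, the sections form an open subscheme of it, and each point imposes $\rho$ equations. We write $\cL_q$ for the pullback of $\cL$ to $C_q$.

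Finitely many schemes and morphisms of finite type over $\CC$ can be defined over a finitely generated subring. By \emph{reduction modulo $p$} we mean passing to the geometric fibre at a general closed point of its spectrum. This preserves their dimensions, smoothness, quasi-finiteness, and degrees of bundles on curves.

\begin{proposition}\label{prop:inequality}
Every test curve $\phi$ on a normal complex cone $Y$ satisfies
$$
2\mu(\phi)\leq\dim P_{[0,2)}\leq2\nu(Y).
$$
\end{proposition}

\begin{proof}
The second inequality is Lemma \ref{lem:subadditive}. For the first, reduce $Y$, $\phi$ and $P_{[0,2)}$ modulo $p$. Then \eqref{eq:Mori} with $\cZ=Y_\cL$ and $l=0$, and Lemma \ref{lem:degenerate}, give
$$
q\deg\cT_\phi+(1-g)\dim Y\leq\dim Y(A(C_q,\cL_q))\leq\Big(\frac{q\deg\cL}{2}+1\Big)\dim P_{[0,2)}.
$$
Divide by $q$ and let $q\to\infty$.
\end{proof}

\subsection{Derivations of negative degree}
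For the rest of this section $Y=\Spec S$ is a normal complex cone of dimension $N\geq2$, and $m$ is the largest integer with $Y^{(m)}\neq\{0\}$. Thus
\begin{equation}\label{eq:gap}
r(u)=0\quad\text{for }0<u<1/m.
\end{equation}

\begin{lemma}\label{lem:derivation}
Let $B\supseteq S$ be a normal graded domain, and let $G$ be a finite group of graded automorphisms with $B^G=S$. Let $w:S\to B$ be a derivation of degree $-m$ with values in a prime ideal $\mathfrak p$ of height one. Then $w=0$.
\end{lemma}

\begin{proof}
Suppose $w\neq0$.

(1) \emph{A positive foliation.} The conjugates $\gamma\circ w$, $\gamma\in G$, span a $G$-stable space of derivations over $\Frac B$. By Galois descent this space comes from a saturated $\CC^*$-stable subsheaf $F_1\neq0$ of the tangent sheaf of the smooth locus of $Y$. Let $F_{j+1}$ be the saturation of $F_j+[F_j,F_j]$. The sequence stabilizes at a sheaf $F$ which is closed under brackets; let $\rho$ be its rank. The bracket induces equivariant $\cO$-linear maps
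\begin{equation}\label{eq:bracket}
F_j\otimes F_j\longrightarrow F_{j+1}/F_j
\end{equation}
which are generically surjective. Outside a closed subcone $\Sigma$ of codimension at least two, $Y$ is smooth and all $F_j$ are subbundles.

Embed $\Spec B$ by homogeneous generators of degrees $b_i$, and take an $N$-dimensional irreducible component of its preimage under $(y_i)\mapsto(y_i^{b_i})$. This is the ordinary cone over a projective variety of dimension $N-1$. Let $C$ be the normalization of a general linear section of dimension one, and put $\cL=\cO_C(1)$ and $e=\deg\cL$. The curve avoids the preimage of $\Sigma$, contains a general point, and meets the preimage of every divisor $V(\gamma\mathfrak p)$. (The ideal $\mathfrak p$ is homogeneous, since it has height one and contains a nonzero homogeneous element.)

The maps $S\to B\to A(C,\cL)$ thus define a test curve $\phi$, and $F_j$ and $F$ induce subbundles $\cF_j$ and $\cF$ of $\cT_\phi$. Each $\gamma\circ w$ gives a homomorphism $\cL^m\to\cF_1$ which has a zero, and together these are generically surjective. Hence $\cF_1\otimes\cL^{-m}$ receives a generically surjective map from a sum of line bundles of positive degree.

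On a complex curve, ampleness is preserved by tensor products, extensions and generically surjective maps \cite[\S\S 6.1, 6.4]{Laz04}. So $\cF_1\otimes\cL^{-m}$ is ample, and by \eqref{eq:bracket} and induction $\cF\otimes\cL^{-m}$ is ample. In particular $\cF$ is ample and
\begin{equation}\label{eq:slope}
\deg\cF>\rho me.
\end{equation}

(2) \emph{Algebraicity of the leaves.} This step follows \cite{BM16, Bos01, KST07}. The sheaf $F$ defines a foliation of $Y_\cL$ near $\phi(C)$, tangent to the fibres over $C$. The local leaves through the points of $\phi(C)$ form a germ $\Lambda$ of complex submanifold of dimension $\rho+1$. It is smooth over $C$, and $\phi(C)$ has normal bundle $\cF$ in it.

Let $\overline\Lambda$ be the Zariski closure of $\Lambda$ in some projective embedding of $Y_\cL$. Filtering sections by their order of vanishing along $\phi(C)$ in $\Lambda$ gives
$$
h^0(\overline\Lambda,\cO(j))\leq\sum_{i\geq0}h^0\big(C,\phi^*\cO(j)\otimes\operatorname{Sym}^i\cF^\vee\big).
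$$
As $\cF$ is ample, only terms with $i=O(j)$ are nonzero, and each of them is $O(j^\rho)$. Hence $\dim\overline\Lambda=\rho+1$. Let $\cZ$ be the normalization of $\overline\Lambda\cap Y_\cL$. The inclusion of $\Lambda$ lifts to $\cZ$. The lift is an injective holomorphic map between normal spaces of the same dimension, so it is an open embedding. We obtain a finite morphism $\cZ\to Y_\cL$ and a section $\psi$ of $\cZ\to C$, along which $\cZ$ is smooth over $C$, with normal bundle $\cF$.

(3) \emph{A section with too many zeros.} Reduce these data modulo $p$, preserving \eqref{eq:gap}. Choose $l=qme+1$ distinct points of $C_q$. By \eqref{eq:slope}, the number \eqref{eq:Mori} is positive for large $q$. Since $\cZ\to Y_\cL$ is finite, evaluation at the $l$ points is then an equivariant morphism
$$
Y(A(C_q,\cL_q))\longrightarrow Y^l
$$
with an infinite fibre. By (C2), there is a nonzero $\chi\in Y(A(C_q,\cL_q))$ such that every $\chi(s_i)$ vanishes at all $l$ points.

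At any one of these points, with local parameter $t$, put $u=\min_i\ord\chi(s_i)/k_i>0$. Taking the term $t^{uk}$ of $\chi(s)$ for $s\in S_k$ defines a nonzero point of $P_{\{u\}}$. So $r(u)>0$, and $u\geq1/m$ by \eqref{eq:gap}. A nonzero $\chi(s_i)$ therefore has at least $lk_i/m>qek_i$ zeros, counted with multiplicity. This is impossible for a section of $\cL_q^{k_i}$.
\end{proof}

\subsection{The case of equality}

\begin{proposition}\label{prop:split}
Suppose that $\dim P_{[0,2)}=2\nu(Y)$. Then $S$ has a finite graded extension of the form $S'=S''[x]$, where $S''$ is a normal graded domain and $x$ is a variable of degree $m$, such that the Galois closure of $S'$ is unramified over $S$ in codimension one.
\end{proposition}

\begin{proof}
Let $P=P_{[0,1/m]}$ and $Z=Y^{(m)}$. By Lemma \ref{lem:subadditive} and \eqref{eq:gap},
$$
\dim P\geq2\nu(Y)-\sum_{1/m<u<2}r(u)=r(0)+r(1/m)=\dim(Y\times Z).
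$$
A point of $P$ sends each $s\in S_k$ to a polynomial $\sum_jc_j(s)t^j$ of degree at most $k/m$. The coefficients of $t^0$ and of $t^{k/m}$ define an equivariant morphism $P\to Y\times Z$. Its fibre over the vertex is $P_{(0,1/m)}$, which is $\{0\}$ by Lemma \ref{lem:subadditive} and \eqref{eq:gap}. So the morphism is finite, and its image contains a component of $Y\times Z$ of top dimension. Since $\dim Z>0$, we can choose $z\in Z\setminus\{0\}$ such that the preimage $P_z$ of $Y\times\{z\}$ maps onto $Y$.

The additive group acts on $P_z$ by translating $t$. The group $\CC^*$ acts on $P_z$ by giving $c_j(s)$ the weight $k-mj$. Both groups are connected, so they act on the normalization $Y'=\Spec S'$ of an irreducible component of $P_z$ which maps onto $Y$. Then $S'$ is a graded domain which is finite over $S$, the inclusion being $s\mapsto c_0(s)$. In particular $Y'$ is a cone. The translations are generated by a locally nilpotent derivation $\partial$ of $S'$ of degree $-m$, and
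$$
c_j(s)=\partial^js/j!.
$$
Choose $s\in S_{mj}$, $j\geq1$, with $s(z)\neq0$. Then $\partial^js=j!\,s(z)$ is a nonzero constant. So a multiple $x\in S'_m$ of $\partial^{j-1}s$ satisfies $\partial x=1$. By Taylor's formula $S'=S''[x]$ with $S''=\ker\partial$, and $S''$ is normal because $S'$ is.

The field $\Frac S'$ is generated by the elements $\partial^js$ with $s\in S$. In fact it equals the subfield $E$ generated by $S$ and $\partial S$. Indeed, the derivation $\partial:\Frac S\to E$ extends uniquely to the finite extension $E$, and the extension takes values in $E$; so $\partial E\subseteq E$.

Let $B$ be the integral closure of $S$ in the Galois closure of $\Frac S'/\Frac S$, with Galois group $G$. Then $\Spec B$ is the normalization of a component of a fibre product $Y'\times_Y\dots\times_YY'$. Hence $B$ is graded compatibly with $S'$. The connected group $\CC^*$ normalizes $G$, so it commutes with $G$.

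Let $\gamma\in G$ belong to the inertia group of a prime $\mathfrak p$ of height one. Then $s\mapsto\gamma(\partial s)-\partial s$ is a derivation $S\to\mathfrak p$ of degree $-m$. It vanishes by Lemma \ref{lem:derivation}, so $\gamma$ fixes $E=\Frac S'$. These elements $\gamma$ generate a normal subgroup of $G$ which fixes $S'$. As $B$ is the Galois closure, this subgroup is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cone}]
The inequality is Proposition \ref{prop:inequality}, and we have seen that equality holds for free algebras. Suppose $\mu(\phi)=\nu(Y)$. We argue by induction on $N=\dim Y$. A normal cone of dimension one is a line, so let $N\geq2$. By Proposition \ref{prop:inequality} we may apply Proposition \ref{prop:split}. Keep the notation of its proof, and put $Y''=\Spec S''$.

By purity of the branch locus, $Y'=\mathbb A^1\times Y''\to Y$ is \'etale over the smooth locus of $Y$. After a finite \'etale base change of $C$, the test curve $\phi$ therefore lifts to a test curve on $Y'$ with the same value of $\mu$. Its projection $\phi''$ to $Y''$ is a test curve with $\mu(\phi'')=\nu(Y)-m$. Since $Y'\to Y$ is finite and equivariant,
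$$
\nu(Y'')+m=\nu(Y')\leq\nu(Y)=\mu(\phi'')+m\leq\nu(Y'')+m.
$$
So equality holds throughout. By induction $S''$ is free. Hence $Y'\cong\CC^N$, and $\nu(Y')=\nu(Y)$.

By purity again, $\Spec B\to Y'$ is \'etale. So $B=S'$ and $Y=Y'/G$. Let $\gamma\in G$. Choose free homogeneous generators $x_1,\dots,x_N$ of $S'$, of degrees $d_i$, with $x_i\circ\gamma=\varepsilon_ix_i$. For each root of unity $\zeta$, the subspace $\{y\in Y':\zeta y=\gamma y\}$ maps finitely into $Y^\zeta$. Thus
$$
\#\{i:\zeta^{d_i}=\varepsilon_i\}\leq\dim Y^\zeta.
$$
Summed over $\zeta$, the left side gives $\sum d_i=\nu(Y')$ and the right side gives $\nu(Y)$. So equality holds for each $\zeta$. For $\zeta=1$ this says that every $\varepsilon_i$ is $1$. Therefore $G$ is trivial and $S=S'$.
\end{proof}

\section{Free algebras of modular forms and the mirror divisor}\label{sec:criterion}

We now apply Theorem \ref{th:cone} to $Y_\Gamma$.

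\begin{theorem}\label{th:criterion}
Let $\Gamma\leq\U(L)$ have finite index, and put $\beta(\Gamma)=n+1+\sum_\zeta a(\zeta)$. Then $\kappa(\Gamma)\leq\beta(\Gamma)$, and the following are equivalent.
\begin{enumerate}
\item The algebra $M_*(\Gamma)$ is free.
\item $\kappa(\Gamma)=\beta(\Gamma)$.
\item For some $c>0$ there is a nonzero modular form $F$ for a finite-index subgroup of $\Gamma$, of weight at least $c\beta(\Gamma)$, with $\Div F\leq cR_\Gamma$.
\end{enumerate}
If these hold, then $a(\zeta)$ is the number of generators whose weight is divisible by the order of $\zeta$.
\end{theorem}

\begin{proof}
We use the notation of \S\ref{sec:BB}. Let $C\subset X_0$ be the intersection of $n-1$ general members of a very ample system $|j\lambda|$, and let $\cL=\lambda|_C$. The cusps and the preimage of the singular locus of $Y_\Gamma$ have codimension at least two in $X_0$. So $C$ avoids them, and it is a smooth connected curve contained in no mirror. Restriction of modular forms to $C$ defines test curves $\phi_0$ on $Y_{\Gamma_0}$ and $\phi$ on $Y_\Gamma$.

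Linear coordinates $z_0,\dots,z_n$ on $V$ have weight $-1$. The form $dz_0\wedge\dots\wedge dz_n$ is invariant under the neat group $\Gamma_0$ and has no zeros. Hence $\mu(\phi_0)=-(n+1)$.

An element of $\Gamma$ which fixes a hypersurface of $\cA_\U$ pointwise is a reflection or the identity. At a general point of a mirror $H$, the map $\pi$ raises one local coordinate to the power $m_H$. So the ramification divisor of $Y_{\Gamma_0}\to Y_\Gamma$ is the divisor induced by $R_\Gamma$. The determinant of $\cT_{\phi_0}\to\cT_\phi$ therefore has $\kappa(\Gamma)\deg\cL$ zeros, and
$$
\mu(\phi)=\kappa(\Gamma)-(n+1).
$$
By Lemma \ref{lem:eigen}, $\nu(Y_\Gamma)=\sum a(\zeta)$. Theorem \ref{th:cone} now gives the inequality and the equivalence of (1) and (2).

If (3) holds, then $c\beta(\Gamma)\leq\wt(\Div F)\leq c\kappa(\Gamma)$, which gives (2). If (1) and (2) hold, then the Jacobian of the generators has divisor $R_\Gamma$ by \cite[Theorem 3.3]{WW21}. It has weight $\kappa(\Gamma)$ and is modular for the kernel of the determinant, so (3) holds with $c=1$. The last claim follows from Lemma \ref{lem:eigen}, since $Y_\Gamma^\zeta$ is then a coordinate subspace. It is equivalent to the product formula in Theorem \ref{mth1}.
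\end{proof}

In applications it is enough to bound $\kappa(\Gamma)$ from below and the $a(\zeta)$ from above. If the bounds match, then all of them are exact.

\begin{example}
Let $d=-3$, $L_\ZZ=2U\oplus E_8$ and $\Gamma=\U(L)$. The Borcherds product \cite{Bor98} of $E_4^2/\Delta=q^{-1}+504+\cdots$ has weight $252$. Its restriction to the ball vanishes only on mirrors of reflections of order three, with multiplicity three. Hence $\kappa(\Gamma)\geq168$.

If $a(\zeta)>0$, then by Lemma \ref{lem:eigen} the field $\F(\zeta)$ is the $j$-th cyclotomic field for one of the following $j$.
$$
\renewcommand\arraystretch{1.2}
\begin{array}{|c|ccccccc|}
\hline
j&6&12&18&24&30&36&42\\
\hline
\text{number of such }\zeta&6&6&12&12&24&12&36\\
\text{bound for }a(\zeta)&6&3&2&1&1&1&1\\
\hline
\end{array}
$$
So $\beta(\Gamma)\leq6+162=168$. Thus $M_*(\Gamma)$ is free, and the last row gives the weights $12,18,24,30,36,42$.
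\end{example}

\begin{remark}
The same proof applies to a finite-index subgroup $\Gamma$ of $\Orth^+(M)$, where $M$ has signature $(n,2)$ with $n\geq3$. The boundary again has codimension at least two, and the invariant volume form on the affine cone has weight $-n$. We obtain
$$
\kappa(\Gamma)\leq n+\sum_\zeta\dim Y_\Gamma^\zeta,
$$
with equality if and only if $M_*(\Gamma)$ is free. This removes the generators from the criterion of \cite{Wan21}.
\end{remark}

\section{Twins without a vanishing hypothesis}\label{sec:twins}

The trace form $L_\ZZ$ has signature $(2n,2)$. Let $\cA\subset L_\ZZ\otimes\CC$ be the affine cone over its type IV domain. The complex structure gives a decomposition $L_\ZZ\otimes\CC=W\oplus\overline W$ into eigenspaces, with $\cA_\U=\cA\cap W$ (see \cite[\S 2.4]{WW21}). For $\Gamma\leq\Orth^+(L_\ZZ)$ put $\Gamma_\U=\Gamma\cap\U(L)$. This is the stabilizer of $W$ in $\Gamma$. The following proof adapts the fixed-point argument of Springer \cite{Spr74} and Denef--Loeser \cite{DL95} for regular elements of finite reflection groups.

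\begin{theorem}\label{th:twins}
Let $\Gamma\leq\Orth^+(L_\ZZ)$ have finite index and be normalized by multiplication by some $\xi\in\F\setminus\QQ$. Suppose that $M_*(\Gamma)$ is free. Then its $2n+1$ generators can be chosen so that $n$ of them vanish on $\cA_\U$ and the restrictions of the others freely generate $M_*(\Gamma_\U)$.
\end{theorem}

\begin{proof}
Multiplication by $\xi/|\xi|$ is an isometry $g$ of $L_\ZZ\otimes\RR$ which preserves $\cA$ and acts on $W$ as a nonreal scalar $\zeta$. The normalizer of $\Gamma$ in the real orthogonal group is discrete by Borel's density theorem, so $g$ has finite order. The map $h=\zeta^{-1}g$ fixes $\cA_\U$ pointwise and induces a graded automorphism of $M_*(\Gamma)$ of finite order. Choose the generators to be eigenvectors of $h$. They define a map $\pi:\cA\to\CC^{2n+1}$ which identifies $\cA/\Gamma$ with a Zariski open subset \cite{BB66}. The fixed locus of $h$ in $\CC^{2n+1}$ is the coordinate subspace $E$ on which the non-invariant generators vanish.

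Put $E^\circ=E\cap\pi(\cA)$. It contains $\pi(\cA_\U)$, and
$$
\pi^{-1}(E^\circ)=\bigcup_{\gamma\in\Gamma}\cA\cap\ker(\gamma g-\zeta).
$$
A nonreal eigenvalue of a real matrix of size $2n+2$ has multiplicity at most $n+1$. Hence $\dim E=n+1$. So exactly $n+1$ generators $F_0,\dots,F_n$ are $h$-invariant, and the other $n$ vanish on $\cA_\U$.

The translates $\gamma\cA_\U$ form a locally finite family, because their images in the type IV domain are fixed by the elements $\gamma g\gamma^{-1}$ of a discrete group. Therefore $\pi(\cA_\U)$ is a closed analytic subset of the connected manifold $E^\circ$. It has the same dimension, so $\pi(\cA_\U)=E^\circ$. In particular $F_0,\dots,F_n$ are algebraically independent on $\cA_\U$. The closed cone $E\setminus E^\circ$ has codimension at least two in $E$. Otherwise the equation of a component would give a unitary modular form of positive weight with zero divisor $0$.

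Let $f\in M_k(\Gamma_\U)$. Suppose $z\in\cA_\U$ lies on no other translate of $\cA_\U$, and $\gamma z\in\cA_\U$. Then $\gamma W=W$, that is, $\gamma\in\Gamma_\U$. Hence $\cA_\U/\Gamma_\U\to E^\circ$ is bijective, and so biholomorphic, outside a proper analytic subset of $E^\circ$. There $f$ descends to a holomorphic function. This function is locally bounded on $E^\circ$, since a compact subset of $\cA$ meets only finitely many translates of $\cA_\U$. By Riemann's extension theorems it extends to $E^\circ$ and then to $E$. Being homogeneous, it is a polynomial in $F_0,\dots,F_n$.
\end{proof}

For $d=-1$ or $-3$ a nonreal unit lies in $\Orth^+(L_\ZZ)$. The theorem then applies to every normal subgroup of finite index, including the discriminant kernel. This answers \cite[\S 8, (3)]{WW21}.

\begin{example}
Let $L$ be the lattice over $\QQ(\sqrt{-2})$ of \cite[\S 6]{WW21}, whose trace form is $U\oplus U(2)\oplus D_4$. Twice its Gram matrix is invertible over $\ZZ[\sqrt{-2}]$, so $L=\sqrt{-2}\,L'$. A lattice and its dual have the same orthogonal group. Hence $\sqrt{-2}$ normalizes $\Orth^+(L_\ZZ)$, and the freeness of $M_*(\U(L))$ follows from that of $M_*(\Orth^+(L_\ZZ))$.
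\end{example}

\begin{remark}
Theorem \ref{th:twins} is false without the normalization hypothesis. We use the fact that a group with a free algebra is generated by reflections (\cite[Theorem 3.3]{WW21} and \cite[\S 3]{Wan21}).

(1) The lattice $2U\oplus E_8$ has a Hermitian structure over every imaginary quadratic field \cite{CR78}, and its orthogonal group has a free algebra. For $d\neq-1,-3$ its unitary group contains no reflections \cite[Lemma 2.2]{WW21}.

(2) Let $d=-3$ and $L_\ZZ=2U(2)\oplus D_4$. The full groups and the discriminant kernels have free algebras, with weights listed in \cite[Tables 2 and 4]{WW21}. Comparing the products of the weights shows that the discriminant kernels have index $51840$ in $\Orth^+(L_\ZZ)$ and $648$ in $\U(L)$. So these groups act on $L'/L\cong\F_4^3$ as the full groups $\Orth_6^-(\F_2)\cong W(E_6)$ and $\U_3(\F_2)$. Each reflection of $\Orth^+(L_\ZZ)$ maps to the identity or to a transvection, that is, to a reflection of $W(E_6)$. The latter are all conjugate, so they all occur.

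Let $\Gamma$ be the stabilizer of a nonisotropic vector of $L'/L$. Its image is the reflection subgroup $W(A_1)\times W(A_5)$, so $M_*(\Gamma)$ is free by the Shephard--Todd--Chevalley theorem. The group $\Gamma_\U$ maps onto $\U_2(\F_2)\cong C_3\times S_3$, and therefore onto a group of order two. But every reflection in $\U(L)$ has order three. Indeed, one of order two would split off a rescaled $A_2$ from the unimodular lattice $L_\ZZ\otimes\ZZ_3$. Thus $M_*(\Gamma_\U)$ is not free.
\end{remark}

\section{Three free algebras over \texorpdfstring{$\QQ(\sqrt{-7})$}{Q(sqrt(-7))}}\label{sec:seven}

Let $\F=\QQ(\sqrt{-7})$ and $n\in\{2,3,4\}$, and let $L=\cO_\F^{n+1}$ with Gram matrix $\mathrm{diag}(1,\dots,1,-1)$. The only units of $\cO_\F$ are $\pm1$. The reflections in $\U(L)$ are therefore the maps $x\mapsto x-2\latt{x,r}r/\latt{r,r}$ with $r$ primitive of norm $1$ or $2$.

The Hermitian form induces a nondegenerate symmetric bilinear form on $L/\sqrt{-7}L\cong\F_7^{n+1}$. Its spinor norm gives a character
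$$
\sn:\U(L)\longrightarrow\F_7^\times/(\F_7^\times)^2=\{\pm1\},
$$
which sends the reflection in $r$ to the class of $\latt{r,r}$. Modulo $7$, the number $2$ is a square and $-1$ is not. So $\Gamma=\ker(\sn)$ contains all reflections but not $-\mathrm{id}$, and it has index two.

\subsection{The eigenspaces}

\begin{lemma}\label{lem:seven-a}
If $\zeta$ does not have order $1$, $3$, $5$ or $7$, then $a(\zeta)=0$. For these four orders, $a(\zeta)$ is bounded respectively by
$$
(3,1,0,1)\ \text{ if }n=2,\qquad(4,1,1,1)\ \text{ if }n=3,\qquad(5,2,1,1)\ \text{ if }n=4.
$$
\end{lemma}

\begin{proof}
Let $M$ be a Hermitian lattice whose Gram matrix is invertible over $\cO_\F$, and let $\gamma\in\U(M)$ have order a power of two. Put $M_-=\ker(\gamma+1)$. We claim that
\begin{equation}\label{eq:spinor}
\sn(\gamma)=\operatorname{sign}(\det M_-).
\end{equation}
After inverting $2$, the lattice $M_-$ is an orthogonal summand of $M$, so $|\det M_-|$ is a power of two. The polynomials $x^{2^j}+1$ are irreducible over $\F$, so the determinant of $1+\gamma$ on $M_-^\perp$ is a positive power of two or $1$. By Zassenhaus' formula \cite{Zas62}, the spinor norm of a semisimple isometry is the determinant of the form on its $(-1)$-eigenspace times the determinant of $(1+\gamma)/2$ on the orthogonal complement. Reducing modulo $\sqrt{-7}$ gives \eqref{eq:spinor}.

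Suppose $\gamma\in\U(L)$ acts as $-1$ on a vector of negative norm. Then $\gamma$ has finite order. Applying \eqref{eq:spinor} to a suitable odd power gives $\sn(\gamma)=-1$.

Suppose instead that $\gamma\ell=-\ell$ with $\ell\in L$ primitive and isotropic. The lattice $\ell^\perp/\cO_\F\ell$ is positive definite of determinant one, so by \eqref{eq:spinor} all its automorphisms have spinor norm $1$. Modulo $\sqrt{-7}$, the element $\gamma$ is the product of such an automorphism, of $-1$ on a hyperbolic plane, and of a unipotent element. Again $\sn(\gamma)=-1$.

Hence $a(-1)=0$. Taking powers, we find $a(\zeta)=0$ whenever $\zeta$ has even order. The odd orders with $[\F(\zeta):\F]\leq5$ are $1,3,5,7$, with degrees $1,2,4,3$. Lemma \ref{lem:eigen} now gives all the bounds except the one for order three when $n=3$.

If that bound failed, some $\gamma\in\Gamma$ would satisfy $\gamma^2+\gamma+1=0$. This polynomial splits over $\F_7$, and the two eigenspaces of $\gamma$ in $\F_7^4$ would be totally isotropic. Then the determinant $-1$ of the form would be a square modulo $7$, which it is not.
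\end{proof}

\subsection{A Borcherds product}

\begin{lemma}\label{lem:seven-k}
We have $\kappa(\Gamma)=14,20,24$ for $n=2,3,4$ respectively.
\end{lemma}

\begin{proof}
Let $\mathbf H(j)$ be the sum of the hyperplanes $x^\perp\subset\cD_\U$ over the pairs $\pm x\in L$ of norm $j$. The imprimitive vectors of norm $2$ are $\frac12(1\pm\sqrt{-7})r$ with $\latt{r,r}=1$. Therefore $R_\Gamma=\mathbf H(2)-\mathbf H(1)$.

With $q=e^{2\pi i\tau}$, consider
$$
\theta=\sum_{x\in\cO_\F}q^{x\bar x}=1+2q+4q^2+O(q^4),\qquad
\delta=\eta(\tau)^3\eta(7\tau)^3=q-3q^2+O(q^4).
$$
These are modular forms for $\Gamma_0(7)$ with quadratic character, of weights $k=1$ and $k=3$, and both satisfy
\begin{equation}\label{eq:Fricke}
f(-1/7\tau)=(\sqrt7\,\tau/i)^kf(\tau).
\end{equation}
Hence
$$
f=\theta^{7-n}\delta^{-2}-(21-2n)\,\theta^{4-n}\delta^{-1}=\sum_jc(j)q^j=q^{-2}-q^{-1}+c(0)+O(q)
$$
is weakly holomorphic of weight $k=1-n$ and satisfies \eqref{eq:Fricke}. For $n=2,3,4$ its constant term is
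$$
c(0)=147-17\cdot7=28,\qquad115-15\cdot5=40,\qquad87-13\cdot3=48.
$$

We have $L'=L/\sqrt{-7}$, so $L_\ZZ$ has level $7$ and discriminant $7^{n+1}$. Let $\varrho$ be the dual of its Weil representation. As in \cite[\S 6]{Sch06} we form the vector-valued modular form
$$
\tilde f=\sum_{A\in\Gamma_0(7)\backslash\SL_2(\ZZ)}(f|_{1-n}A)\,\varrho(A)^{-1}e_0 .
$$
For the standard generators $S$ and $T$ of $\SL_2(\ZZ)$ we have
$$
(f|_{1-n}S)(\tau)=(i\sqrt7)^{n-1}f(\tau/7),\qquad
\varrho(S)^{-1}e_0=i^{1-n}7^{-(n+1)/2}\sum_{v\in L'/L}e_v.
$$
The product of the two constants is $1/7$. Summing over the cosets of $1$ and $ST^j$, $0\leq j\leq6$, gives
$$
\tilde f=fe_0+\sum_{v\in L'/L}\ \sum_{j\equiv-7\latt{v,v}\ (7)}c(j)q^{j/7}e_v.
$$
By \cite[Theorem 13.3]{Bor98}, the Borcherds product of $\tilde f$ is a meromorphic orthogonal modular form of weight $c(0)$, with a character of finite order and with divisor
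$$
\sum_{\pm x\in L}c(-\latt{x,x})\,x^\perp+\sum_{\pm x\in L'}c(-7\latt{x,x})\,x^\perp,
$$
where $x$ runs through vectors of positive norm. Each $x^\perp$ restricts to a hyperplane of the ball with multiplicity one, and $x$ and $\sqrt{-7}x$ give the same hyperplane. So the restriction of the product to the ball has divisor $2\mathbf H(2)-2\mathbf H(1)=2R_\Gamma$. Thus $\kappa(\Gamma)=c(0)/2$.
\end{proof}

\begin{theorem}\label{th:seven}
The group $\Gamma$ is the reflection subgroup of $\U(L)$, and $M_*(\Gamma)$ is freely generated by forms of the following weights:
\begin{align*}
&n=2:&&1,3,7;\\
&n=3:&&1,3,5,7;\\
&n=4:&&1,3,3,5,7.
\end{align*}
\end{theorem}

\begin{proof}
There are $1,2,4,6$ roots of unity of order $1,3,5,7$. Lemma \ref{lem:seven-a} gives $\sum a(\zeta)\leq11,16,19$, that is, $\beta(\Gamma)\leq14,20,24$. By Lemma \ref{lem:seven-k} and Theorem \ref{th:criterion}, $M_*(\Gamma)$ is free and all the bounds in Lemma \ref{lem:seven-a} are attained. This determines the weights. By \cite[Theorem 3.3]{WW21}, $\Gamma$ is generated by reflections, and we have seen that it contains all reflections of $\U(L)$.
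\end{proof}

\section{Open questions}

We close with two questions that this paper does not settle.
\begin{enumerate}
\item Free algebras exist for $d=-1,-2,-3,-7$. Do they exist over any other imaginary quadratic field? By Theorem \ref{mth1} this is a question about volumes and elements of finite order.
\item Kobayashi and Ochiai also characterized quadrics as the next case after projective space. Which normal cones satisfy $\mu(\phi)=\nu(Y)-1$ for all test curves? An answer would describe $M_*(\Gamma)$ when $R_\Gamma$ is the divisor of a form of weight $\beta(\Gamma)-1$.
\end{enumerate}

\end{document}
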